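\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cantor}{{^{\omega}2}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\hyp}{\operatorname{Hyp}}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\forces}{\Vdash}

\title{Cones of Minimal Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simpson proved in 1975 that if $0^\#$ exists, then every sufficiently large hyperdegree is a minimal cover, and that this fails in $L$ and its generic extensions. We prove the converse: if every hyperdegree above $x$ is a minimal cover, then $0^\#$ exists and belongs to $L[x]$. More precisely, if $0^\# \notin L[x]$, then there is a $y \ge_h x$ such that $\omega_1^z < \omega_1^y$ for all $z <_h y$. The proof uses a form of Hathaway's generic coding with help in which the help is a constructible surjection and the decoder sees only a Borel image of the generic.
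\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
For reals $x,y \in \cantor$, we write $x \le_h y$ iff $x \in \Delta^1_1(y)$. The equivalence classes of this preorder are the \textit{hyperdegrees}. The \textit{cone} with base $x$ is $\{ y : x \le_h y \}$.
\end{definition}

\begin{definition}
A real $y$ is a \textit{minimal cover of $z$} iff $z <_h y$ and no $w$ satisfies $z <_h w <_h y$. It is a \textit{minimal cover} iff it is a minimal cover of some real.
\end{definition}

Simpson \cite{Simpson} showed that there is a cone of minimal covers if $0^\#$ exists, and that there is none if $V$ is $L$ or a generic extension of $L$. There is a gap between these hypotheses, because a real can fail to be set generic over $L$ without constructing $0^\#$ (see \cite{BJW}). This leaves the problem of whether a cone of minimal covers implies that $0^\#$ exists. As far as we know, the problem has remained open. We will show that the answer is yes.

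\begin{definition}
Let $\omega_1^y$ be the least ordinal not recursive in $y$. A real $y$ is \textit{tight} iff
$$(\forall z <_h y)\ \omega_1^z < \omega_1^y.$$
\end{definition}

A tight real is never a minimal cover. Our main result (Theorem~\ref{main}) is that for every real $x$,
$$0^\# \notin L[x] \ \Rightarrow\ \mbox{there is a tight } y \ge_h x.$$
The hypothesis is understood to hold when $0^\#$ does not exist. It follows that the existence of $0^\#$ is equivalent to a short first order statement about the ordering of the hyperdegrees.

The real $y$ will be generic for forcing with pointed perfect trees. We must arrange that every $z \le_h y$ with $\omega_1^z = \omega_1^y$ recovers $y$, and in particular recovers $x$. All we know about such a $z$ is that it computes long wellorderings. These give $z$ access to a long initial segment of $L$. By the Covering Lemma, that segment contains a surjection $f$ which collapses the cardinals of a suitable countable model $M$. We will construct a sequence which meets enough dense sets of $M$, in such a way that $z$ can read an arbitrary message with the help of $f$. The message will be written in the order in which certain ordinals appear as order types of $z$-recursive wellorderings.

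\section{Related Results}

We first state the result which we are reversing.

\begin{theorem}[Simpson {\cite[Theorem 5.4]{Simpson}}]
\label{simpson}
If $0^\#$ exists, then there is a cone of minimal covers.
\end{theorem}

The failure of the conclusion in $L$ and its generic extensions is Theorems 5.1 and 5.2 of the same paper. Sacks \cite{Sacks76} proved that every countable admissible ordinal above $\omega$ is $\omega_1^y$ for some tight $y$. Relativizing his theorem to $x$ controls the reals $z$ with $x \le_h z <_h y$, whereas our difficulty lies with the $z$ that are not above $x$. The forcing and the fusion argument in Section~\ref{sec:trees} are due to Sacks. Harrington \cite{Harrington} derived $0^\#$ from the determinacy of $\Sigma^1_1$ sets of Turing degrees, using a set designed for that purpose. We return to his theorem in Section~\ref{sec:nec}.

Our coding is modeled on that of Hathaway \cite{Hathaway}, which was developed further by Friedman and Hathaway \cite{FH} and is related to the join theorem of Posner and Robinson \cite{PR}. Given a model $M$ and a real outside $M$, Hathaway reserves a set $A \subseteq \omega$ which has no infinite subset in $M$. He shows that the dense sets of $M$ for a Hechler-like forcing can be met without using any member of $A$. Hence members of $A$ occur in the generic only when they are put there deliberately, and anyone who knows $A$ can read a message from those occurrences.

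We will follow this plan with reserved ordinals in place of $A$. However, our decoder sees only a Borel image of the generic. We can postpone the appearance of a reserved ordinal in that image, but we cannot choose where it appears. For this reason we reserve two ordinals at a time and control which of them appears first. The device of using several delayed events to carry both a bit and a pointer to the next events is found in the work of Veli\v{c}kovi\'c and Woodin \cite{VW} and of Groszek and Slaman \cite{GS} (see also Gitik \cite{Gitik}). Our pairs of ordinals come from the argument for Kuratowski's free set theorem \cite{Kuratowski}. None of these coding theorems will be assumed.

Let $\hyp(y) := L_{\omega_1^y}[y]$, let $\mathcal{O}^y$ be the hyperjump of $y$, and let $W_e^y$ be the binary relation computed by the $e$-th program with oracle $y$, if there is one. We will use Shoenfield absoluteness, $\mathbf{\Sigma}^1_1$-boundedness, and the following standard facts. For the first four, see \cite{Sacks90}.
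\begin{itemize}
\item[(F1)] $\hyp(y)$ is admissible, and its reals are exactly the $z \le_h y$. The relations $z \le_h y$ and $\omega_1^z < \omega_1^y$ are $\Pi^1_1$. The reals $z \le_h y$ are the values at $y$ of a uniform sequence of partial functions with $\Pi^1_1$ graphs.
\item[(F2)] (Spector) If $z \le_h y$, then $\omega_1^z < \omega_1^y$ iff $\mathcal{O}^z \le_h y$.
\item[(F3)] (Gandy) For each $z$ there is a $w$ with $z <_h w <_h \mathcal{O}^z$.
\item[(F4)] If $T \le_h c$ is a perfect tree and $B$ is a $\Delta^1_1(c)$ set of reals, then there is a perfect tree $T' \subseteq T$ such that $T' \le_h c$ and $[T']$ is included in $B$ or disjoint from $B$.
\item[(F5)] (Jensen \cite{DJ}) If $0^\#$ does not exist, then $(\kappa^+)^L = \kappa^+$ for every singular cardinal $\kappa$.
\end{itemize}

\begin{lemma}
\label{tight}
No tight real is a minimal cover. The statement that there is a tight $y \ge_h x$ is $\Sigma^1_2(x)$.
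\end{lemma}
\begin{proof}
If $y$ is tight and $z <_h y$, then $\mathcal{O}^z \le_h y$ by (F2). So (F3) gives a real strictly between $z$ and $y$.

Tightness says that for each of the partial functions in (F1), either it is undefined at $y$, or its value $z$ satisfies $y \le_h z$ or $\omega_1^z < \omega_1^y$. This is a number quantifier followed by the disjunction of a $\Sigma^1_1$ formula and a $\Pi^1_1$ formula.
\end{proof}

\section{Pointed Trees}
\label{sec:trees}

From here through Lemma~\ref{mainlemma}, we assume that $r$ is a real, $\kappa$ is an infinite ordinal, and
\begin{equation}
V = L[r], \qquad \kappa < \omega_1^r, \qquad \omega_1 = (\kappa^+)^L.
\tag{$*$}
\end{equation}
This section uses only that $V = L[r]$.

\begin{definition}
A perfect tree $T \subseteq {^{<\omega}2}$ is \textit{pointed} iff
$$(\forall y \in [T])\ r \oplus T \le_h y.$$
$\mathbb{P}$ is the set of pointed trees, ordered by inclusion.
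\end{definition}

Being pointed is a $\Pi^1_1(r)$ property. The tree whose branches are the reals $r \oplus v$ is pointed. Given a perfect tree $T$ and $w \in \cantor$, let $T(w)$ be the branch which turns in direction $w(n)$ at its $n$-th splitting node. Note that $w \le_T T \oplus T(w)$.

\begin{lemma}
\label{dense}
Fix $T \in \mathbb{P}$, a real $c$, and a Borel set $B$. There is a $T' \subseteq T$ in $\mathbb{P}$ such that every branch of $T'$ is $\ge_h c$, and $[T']$ is included in $B$ or disjoint from $B$.
\end{lemma}
\begin{proof}
By increasing $c$, we may assume that $T \le_T c$ and $B$ is $\Delta^1_1(c)$. Let $T_1$ be the tree whose branches are the reals $T(c \oplus v)$. Then $T_1 \le_h c$. Each branch of $T_1$ is $\ge_h r \oplus T$, and therefore is $\ge_h c$. Now apply (F4) to $T_1$.
\end{proof}

A $\mathbb{P}$-generic filter determines a unique real which is a branch of all of its trees. By $\Pi^1_1$ absoluteness, any $\Pi^1_1$ property which holds in $V$ of all branches of one of these trees holds of the generic real.

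\begin{lemma}
\label{ordinal}
If $y$ is $\mathbb{P}$-generic over $V$, then $\omega_1^y = \omega_1^V$.
\end{lemma}
\begin{proof}
By Lemma~\ref{dense}, every real of $V$ is $\le_h y$, so $\omega_1^y \ge \omega_1^V$. Suppose that some $T_\emptyset \in \mathbb{P}$ forces $W_e^{y}$ to be a wellordering of $\omega$ of type $\omega_1^V$. We work in $V$ and derive a contradiction.

For $n < \omega$ and $\alpha < \omega_1$, call $T \in \mathbb{P}$ \textit{$(n,\alpha)$-good} iff for all $y \in [T]$, the relation $W_e^y$ is a linear ordering of $\omega$ which has an initial segment of type $\alpha$ and in which the predecessors of $n$ are wellordered. This is $\Pi^1_1$ in $r$, $T$, and any code for $\alpha$.

The $(n,\alpha)$-good trees are dense below $T_\emptyset$. Indeed, below any given condition we may force the predecessors of $n$ to have a particular type $\xi < \omega_1$. With this type specified, the requirement on $y$ is Borel. Since it is forced to hold, Lemma~\ref{dense} gives a stronger condition all of whose branches satisfy it.

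Fix $\alpha_0 < \omega_1$ with $T_\emptyset \in L_{\alpha_0}[r]$. Suppose $\alpha_n$ and $\langle T_s : s \in {^n 2} \rangle$ have been defined. Consider the systems $\langle T_t : t \in {^{n+1} 2} \rangle$ of $(n,\alpha_n)$-good trees such that $T_{s^\frown 0}$ and $T_{s^\frown 1}$ are subtrees of $T_s$ with incompatible stems. Let $\alpha_{n+1} > \alpha_n$ be least such that $L_{\alpha_{n+1}}[r]$ contains such a system and satisfies $\zfc^-$ together with ``$\alpha_n$ is countable''. Then $\alpha_{n+1} < \omega_1$. Choose the $L[r]$-least such system.

Let $\alpha := \sup_n \alpha_n$, and let $T^*$ be the perfect tree of all initial segments of the stems of the $T_s$. Transitive models of $\zfc^-$ are correct about $\Pi^1_1$ statements, so the whole recursion is definable over $L_\alpha[r]$. Hence $T^* \in L_{\alpha + \omega}[r]$.

If $y \in [T^*]$, then $r \le_h y$ and $W_e^y$ is a wellordering of type at least $\alpha$. Thus $\alpha < \omega_1^y$, and so $T^* \in \hyp(y)$. This shows that $T^* \in \mathbb{P}$. By boundedness, there is a $\delta < \omega_1$ such that $W_e^y$ has type less than $\delta$ for all $y \in [T^*]$. Then $T^*$ forces the same of the generic real, which contradicts $T^* \subseteq T_\emptyset$.
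\end{proof}

\section{The Encoding}
\label{sec:enc}

In this section and the next, fix $T \in \mathbb{P}$ and a Borel function $F : \cantor \to \cantor$.

Let $M$ be the transitive collapse of a countable elementary submodel of $L_{\omega_3}[r]$ which contains $r$, $T$, and a code for $F$. Then $M$ is a level of $L[r]$. Put
$$\mu := \omega_1^M, \qquad \lambda := \omega_2^M.$$
In $M$, the ordinals $\mu$ and $\lambda$ are regular and $\kappa$ is countable. Let $\mathbb{A}$ be the least admissible level of $L[r]$ of height greater than $\lambda$. Then $\mathbb{A} \in M$. Since $T$ and the code for $F$ are in $L_\mu[r]$, they are in $\mathbb{A}$.

We have $\lambda < \omega_1 = (\kappa^+)^L$. So we may fix an ordinal $\gamma$ with $\lambda < \gamma < \omega_1$ and a surjection
$$f : \kappa \to \lambda, \qquad f \in L_\gamma.$$
This $f$ is the help. It does not belong to $M$, but it belongs to $\hyp(z)$ for \textit{every} real $z$ with $\omega_1^z > \gamma$.

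\begin{definition}
Given $g : \omega \to \lambda$, let $w_g \in \cantor$ code the relation $\{ (i,j) : g(i) \le g(j) \}$, and let
$$y_g := T(w_g), \qquad z_g := F(y_g).$$
Define $v_g : \omega \to \lambda \cup \{ \infty \}$ by letting $v_g(e) = \xi$ if $W_e^{z_g}$ is a wellordering of type $\xi < \lambda$, and $v_g(e) = \infty$ if there is no such $\xi$.
\end{definition}

Consider the infinitary propositional formulas built from the atoms ``$g(n) = \xi$'' by negations and disjunctions. From $T$ and the code for $F$ we get formulas expressing the bits of $z_g$. In a linear ordering, a point has rank $\xi$ iff each of its predecessors has some rank less than $\xi$ and each ordinal less than $\xi$ is the rank of a predecessor. So, by recursion in $\mathbb{A}$, we get a sequence
$$\langle \theta_{e,\xi} : e < \omega,\ \xi < \lambda \rangle \in \mathbb{A}$$
such that $\theta_{e,\xi}$ holds of $g$ iff $v_g(e) = \xi$. Put
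$$\theta_e := \bigvee_{\xi < \lambda} \theta_{e,\xi}, \qquad
\psi_\xi := \bigvee_{e < \omega} \theta_{e,\xi}.$$
All these formulas and their subformulas are indexed by finite sequences of ordinals less than $\lambda$. Using G\"odel pairing, we list them as $\langle \varphi_\zeta : \zeta < \lambda \rangle \in \mathbb{A}$.

For $p \in {^{<\omega}\lambda}$, define forcing as follows:
\begin{itemize}
\item $p \forces$ ``$g(n) = \xi$'' iff $n < |p|$ and $p(n) = \xi$;
\item $p$ forces a disjunction iff it forces one of the disjuncts;
\item $p \forces \neg \varphi$ iff no extension of $p$ forces $\varphi$.
\end{itemize}
Say that $p$ \textit{decides} $\varphi$ iff it forces $\varphi$ or $\neg \varphi$. Every $p$ has an extension which decides a given $\varphi$.

\begin{definition}
For $p \in {^{<\omega}\lambda}$, $i < 2$, and $\zeta < \lambda$, let $N(p,i,\zeta)$ be the first extension of $p ^\frown \langle i, \zeta \rangle$ which decides $\varphi_\zeta$. Here sequences are ordered by length and then lexicographically.

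Given $u \in \cantor$, a function $g : \omega \to \lambda$ is a \textit{$u$-run} iff $g = \bigcup_k p_k$, where
$$p_0 = \emptyset, \qquad p_{k+1} = N(p_k, u(k), \zeta_k),$$
and $\langle \zeta_k : k < \omega \rangle$ is some sequence whose range is $\lambda$.
\end{definition}

The forcing relation for the listed formulas is defined by recursion in $\mathbb{A}$, so $N \in \mathbb{A}$.

\begin{lemma}
\label{run}
Let $g$ be a $u$-run.
\begin{itemize}
\item[1)] If an initial segment of $g$ forces $\varphi_\zeta$ (or $\neg\varphi_\zeta$), then that formula is true of $g$.
\item[2)] The real $y_g$ determines $u$, and $u \le_h y_g$.
\end{itemize}
\end{lemma}
\begin{proof}
The list is closed under subformulas, and each listed formula is decided by some $p_k$. By induction on formulas, a listed formula is true of $g$ iff some $p_k$ forces it. This gives 1).

For 2), note that $g$ maps onto $\lambda$, so $g$ is the rank function of the prewellordering coded by $w_g$. Since $T$ is pointed, $r \oplus w_g \le_h y_g$. Hence $g \in \hyp(y_g)$ and $\lambda < \omega_1^{y_g}$. It follows that $\mathbb{A} \subseteq \hyp(y_g)$, so $N \in \hyp(y_g)$. Once $p_k$ is known, the next two entries of $g$ are $u(k)$ and $\zeta_k$, and then $N$ gives $p_{k+1}$. This recursion recovers $u$ inside $\hyp(y_g)$.
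\end{proof}

Thus $y_g$ can read $u$ no matter how the $\zeta_k$ are chosen. We will choose them so that $z_g$ can read $u$ as well, by the following procedure.

\begin{definition}[The Decoding Function $D$]
\label{decode}
Let $v : \omega \to \lambda \cup \{\infty\}$ take every value in $\lambda$. Define
\begin{align*}
\pos(\xi) &:= \min \{ e : v(e) = \xi \}, \\
S(m) &:= \{ 0 \} \cup \{ f(v(e)) : e < m \mbox{ and } v(e) < \kappa \}.
\end{align*}
Starting from $\xi_0, \eta_0 < \lambda$, recursively let
\begin{align*}
\eta_{n+1} &:= \max S\big( \min \{ \pos(\xi_n), \pos(\eta_n) \} \big), \\
\xi_{n+1} &:= \max \Big( \mu \cap S\big( \max \{ \pos(\xi_n), \pos(\eta_n) \} \big) \Big).
\end{align*}
Then $D(v,\xi_0,\eta_0)$ is the real whose $n$-th bit is $0$ iff $\pos(\xi_n) < \pos(\eta_n)$.
\end{definition}

\begin{lemma}
\label{canread}
If $\omega_1^{z_g} > \gamma$, then $v_g$ takes every value in $\lambda$, and $D(v_g,\xi_0,\eta_0) \le_h z_g$ for all $\xi_0, \eta_0 < \lambda$.
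\end{lemma}
\begin{proof}
The first claim holds because $\lambda < \omega_1^{z_g}$. By a recursion of length $\lambda$, the admissible set $\hyp(z_g)$ can determine which $W_e^{z_g}$ are wellorderings of each type less than $\lambda$. So it contains $v_g$. It also contains $f$, $\kappa$, and $\mu$, and therefore it can carry out Definition~\ref{decode}.
\end{proof}

\section{Avoidance}

We now show that formulas can be decided without causing a reserved ordinal to appear as a value of $v_g$. This plays the part of the Main Lemma of \cite{Hathaway}.

\begin{definition}
For $X \subseteq \lambda$, let $\cl(X)$ be the set of ordinals less than $\lambda$ which are definable in $\langle \mathbb{A}, \in \rangle$ from members of $X \cup \kappa$ and the two sequences $\langle \theta_{e,\xi} \rangle_{e,\xi}$ and $\langle \varphi_\zeta \rangle_\zeta$. A pair $(\xi,\eta)$ is \textit{free over $X$} iff
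$$\xi \notin \cl(X \cup \{\eta\}) \quad \mbox{and} \quad
\eta \notin \cl(X \cup \{\xi\}).$$
\end{definition}

The operation $\cl$ is monotone and idempotent. If $X \in M$, then $\cl(X) \in M$, and $M$ satisfies $|\cl(X)| \le |X| + \aleph_0$.

\begin{lemma}
\label{free}
For finite $X \subseteq \lambda$ and $\eta < \lambda$, put
$$b(X) := \sup \cl(X \cup \mu), \qquad
a(X,\eta) := \sup \big( \mu \cap \cl(X \cup \{\eta\}) \big).$$
Then $b(X) < \lambda$ and $a(X,\eta) < \mu$. If $b(X) < \eta$ and $a(X,\eta) < \xi < \mu$, then $(\xi,\eta)$ is free over $X$.
\end{lemma}
\begin{proof}
In $M$, the set $\cl(X \cup \mu)$ has size $\aleph_1$ and the set $\cl(X \cup \{\eta\})$ is countable. This gives the two bounds. The last claim follows because $\cl(X \cup \{\xi\}) \subseteq \cl(X \cup \mu)$.
\end{proof}

Suppose we are building a $u$-run and have reached $p_k$. To \textit{ask} a listed formula is to take its least index as $\zeta_k$ and pass to $p_{k+1}$.

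\begin{definition}
To \textit{locate} $\xi < \lambda$ is to do the following. First ask $\psi_\xi$. If the resulting condition forces $\neg\psi_\xi$, the attempt \textit{fails}. Otherwise, take the least $e$ such that it forces $\theta_{e,\xi}$, and then ask $\theta_0, \dots, \theta_e$ in turn.
\end{definition}

\begin{lemma}[Avoidance]
\label{avoid}
Suppose that $\xi$ and all the entries of the current condition are in $\cl(X)$. Suppose we locate $\xi$ without failure and reach the condition $p$.
\begin{itemize}
\item[1)] All the entries of $p$ are in $\cl(X)$.
\item[2)] The first position $m$ at which $v_g$ takes the value $\xi$, and the sequence $v_g \restriction (m+1)$, are the same for all runs $g$ extending $p$.
\item[3)] No ordinal outside $\cl(X)$ occurs in $v_g \restriction (m+1)$.
\end{itemize}
\end{lemma}
\begin{proof}
The indices of the formulas asked are in $\cl(X)$, and $N$ is definable in $\mathbb{A}$ from the list of formulas. This proves 1).

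Let $e$ be as in the definition of locating, and fix $d \le e$. The condition $p$ decides $\theta_d$. If it forces $\neg\theta_d$, then $v_g(d) = \infty$ for all runs $g$ extending $p$, by Lemma~\ref{run}. Otherwise, let $\rho$ be least such that $p \forces \theta_{d,\rho}$. Then $v_g(d) = \rho$ for all such $g$. Also $\rho$ is definable from $p$ and the two sequences, so $\rho \in \cl(X)$. Since $v_g(e) = \xi$, we have $m \le e$. Now 2) and 3) follow.
\end{proof}

\begin{lemma}[Coding with Help]
\label{coding}
There is a continuous map $u \mapsto g_u$ such that $g_u$ is a $u$-run for each $u \in \cantor$, and
$$\omega_1^{z_{g_u}} > \gamma \ \Rightarrow\ u \le_h z_{g_u}.$$
\end{lemma}
\begin{proof}
Fix an enumeration $\langle \rho_n : n < \omega \rangle$ of $\lambda$. Let $X_0 := \emptyset$, and use Lemma~\ref{free} to fix a pair $(\xi_0,\eta_0)$ which is free over $X_0$.

Given $u$, we build $g = g_u$ in rounds. The symbols $\pos$ and $S$ refer to Definition~\ref{decode} for $v = v_g$. We will consult them only at arguments where Lemma~\ref{avoid} says that the current condition determines their values. At the start of round $n$ we have a finite set $X_n \subseteq \lambda$ and a pair $(\xi_n,\eta_n)$ such that
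\begin{itemize}
\item the entries of the current condition are in $\cl(X_n)$, and
\item $(\xi_n,\eta_n)$ is free over $X_n$.
\end{itemize}
Put
$$X_{n+1} := X_n \cup \{ \xi_n, \eta_n, \rho_n \}.$$
Let $(\sigma,\tau)$ be $(\xi_n,\eta_n)$ if $u(n) = 0$, and $(\eta_n,\xi_n)$ if $u(n) = 1$. The round has three steps.

First, let $\nu < \kappa$ be least such that $f(\nu) > b(X_{n+1})$. Locate $\nu$, and then locate $\sigma$. We have $\nu \in \cl(X_n)$ and $\sigma \notin \cl(X_n)$, so Lemma~\ref{avoid} gives $\pos(\nu) < \pos(\sigma)$. Therefore
$$\eta_{n+1} := \max S(\pos(\sigma)) \ge f(\nu) > b(X_{n+1}).$$
The entries of the current condition are now in $\cl(X_n \cup \{\sigma\})$.

Second, let $\nu' < \kappa$ be least such that $a(X_{n+1},\eta_{n+1}) < f(\nu') < \mu$. Locate $\nu'$, and then locate $\tau$. The set $\cl(X_n \cup \{\sigma\})$ contains $\sigma$ and $\nu'$ but not $\tau$. So Lemma~\ref{avoid} gives
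$$\pos(\sigma) < \pos(\tau) \quad \mbox{and} \quad \pos(\nu') < \pos(\tau).$$
Therefore
$$\xi_{n+1} := \max \big( \mu \cap S(\pos(\tau)) \big) \ge f(\nu') > a(X_{n+1},\eta_{n+1}).$$

Third, extend once more, using $\rho_n$ as the next $\zeta_k$.

The entries of the resulting condition are in $\cl(X_{n+1})$. By Lemma~\ref{free}, the pair $(\xi_{n+1},\eta_{n+1})$ is free over $X_{n+1}$. So we may begin round $n+1$. If an attempt to locate an ordinal ever fails, we abandon the rounds and use $\rho_0, \rho_1, \dots$ as the remaining $\zeta_k$.

In either case every ordinal less than $\lambda$ is some $\zeta_k$, so $g$ is a $u$-run. Each $p_k$ depends on finitely many bits of $u$, so the map $u \mapsto g_u$ is continuous.

Suppose $\omega_1^{z_g} > \gamma$. Then every $\psi_\xi$ is true of $g$, so no attempt failed. In each round we arranged that $\pos(\sigma) < \pos(\tau)$. By induction, the pairs $(\xi_n,\eta_n)$ of our construction are those of Definition~\ref{decode}, and $D(v_g,\xi_0,\eta_0) = u$. Lemma~\ref{canread} now gives $u \le_h z_g$.
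\end{proof}

\section{Main Theorem}

To turn the runs into a condition of $\mathbb{P}$, we let the message include a description of the construction itself.

\begin{lemma}[Main Lemma]
\label{mainlemma}
Assume $(*)$. Let $T \in \mathbb{P}$ and let $F : \cantor \to \cantor$ be Borel. There are $T' \subseteq T$ in $\mathbb{P}$ and $\gamma < \omega_1$ such that
$$(\forall y \in [T'])\ \big[\, \omega_1^{F(y)} \le \gamma \ \mbox{ or } \ y \le_h F(y) \,\big].$$
\end{lemma}
\begin{proof}
Take $\gamma$ from Section~\ref{sec:enc}, and let $Y(u) := y_{g_u}$, where $g_u$ is from Lemma~\ref{coding}. The function $Y : \cantor \to [T]$ is continuous, and it is injective by Lemma~\ref{run}. Fix a real $q$ such that $Y$ is recursive in $q$. Let $T'$ be the perfect tree whose branches are the reals $Y(q \oplus v)$ for $v \in \cantor$. Then $T' \subseteq T$ and $T' \le_h q$.

Consider a branch $y = Y(u)$, where $u = q \oplus v$. We have $r \le_h y$ because $y \in [T]$, and $T' \le_h u \le_h y$ by Lemma~\ref{run}. So $T'$ is pointed. If $\omega_1^{F(y)} > \gamma$, then $u \le_h F(y)$ by Lemma~\ref{coding}. Since $u$ computes $q$, it computes $y$, and so $y \le_h F(y)$.
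\end{proof}

We now drop the assumption $(*)$.

\begin{theorem}[Main Theorem]
\label{main}
Let $x$ be a real such that $0^\# \notin L[x]$. Then there is a tight $y \ge_h x$.
\end{theorem}
\begin{proof}
Let $\kappa$ be the $\aleph_\omega$ of $L[x]$. By (F5) applied in $L[x]$,
$$(\kappa^+)^L = (\kappa^+)^{L[x]}.$$
Force over $L[x]$ with $\mathrm{Col}(\omega,\kappa)$. Let $r$ be the join of $x$ with a code for the prewellordering of $\omega$ induced by the generic surjection. The extension is $L[r]$, and it satisfies $(*)$. Let $\beta := \omega_1^{L[r]}$.

Now let $y$ be generic over $L[r]$ for the $\mathbb{P}$ of that model. Then $x \le_h r \le_h y$, and $\omega_1^y = \beta$ by Lemma~\ref{ordinal}. We claim that $y$ is tight.

Fix $z \le_h y$. For some $\delta < \beta$, the real $z$ is definable over $L_\delta[y]$ from $y$ and finitely many ordinals. Since $\delta$ is countable in $L[r]$, this definition yields a Borel function $F$, coded in $L[r]$, such that $z = F(y)$. By genericity, the generic filter contains a tree $T'$ which satisfies the conclusion of Lemma~\ref{mainlemma} for $F$ and some $\gamma < \beta$.

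That conclusion is $\Pi^1_1$ in $T'$ and codes for $F$ and $\gamma$, because $\omega_1^{F(y)} \le \gamma$ says that no $W_e^{F(y)}$ is isomorphic to $\gamma$. So it remains true in the extension. Hence $\omega_1^z \le \gamma < \omega_1^y$ or $y \le_h z$. This proves the claim.

We have shown that there is a tight $y \ge_h x$ in a forcing extension of $L[x]$. By Lemma~\ref{tight} and Shoenfield absoluteness, there is one in $L[x]$, and therefore there is one in $V$.
\end{proof}

\begin{cor}
\label{maincor}
If $x$ is the base of a cone of minimal covers, then $0^\#$ exists and $0^\# \in L[x]$. Thus, the following are equivalent:
\begin{itemize}
\item $0^\#$ exists;
\item there is a cone of minimal covers in the hyperdegrees;
\item there is a cone which contains no tight real.
\end{itemize}
\end{cor}
\begin{proof}
By Lemma~\ref{tight}, a cone of minimal covers contains no tight real. By Theorem~\ref{main}, the base $x$ of a cone without tight reals satisfies $0^\# \in L[x]$. The remaining implication is Theorem~\ref{simpson}.
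\end{proof}

\section{Necessity of Hypotheses}
\label{sec:nec}

The hypothesis $0^\# \notin L[x]$ was used only to find a constructible surjection $f$ onto $\omega_2^M$ whose domain is countable in $M$. Everything else in the proof goes through in any model of the form $L[r]$. Theorem~\ref{simpson} shows that some hypothesis is needed. Here is a more direct reason.

\begin{proposition}
\label{det}
Assume that every $\Sigma^1_1$ set of reals which is closed under Turing equivalence and cofinal in the Turing degrees includes a Turing cone. Then there is a cone which contains no tight real.
\end{proposition}
\begin{proof}
Consider the set
$$C := \{ y : (\exists z \le_T y)\, [\, y \not\le_h z \mbox{ and } \omega_1^z \not< \omega_1^y \,] \}.$$
It is closed under Turing equivalence, it contains no tight real, and it is $\Sigma^1_1$ by (F1). Given any $z$, take $w$ as in (F3). Then $z \oplus w \in C$ by (F2), so $C$ is cofinal. Let $b$ be the base of a Turing cone included in $C$. If $y \ge_h b$, then $y$ has the same hyperdegree as $y \oplus b \in C$, so $y$ is not tight.
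\end{proof}

By Martin \cite{Martin}, the assumption of Proposition~\ref{det} holds if $0^\#$ exists. In the other direction, Proposition~\ref{det} and Theorem~\ref{main} together recover Harrington's theorem \cite{Harrington} that this assumption implies the existence of $0^\#$.

Corollary~\ref{maincor} locates the bases of cones of minimal covers only up to relative constructibility. Our argument does not address the following finer question.

\begin{question}
If $x$ is the base of a cone of minimal covers, must $0^\# \le_h x$?
\end{question}

\end{document}
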